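\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Th*}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Par}[Prop]{}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\g{\mathfrak g}
\newcommand\s{\mathfrak s}
\newcommand\po{\mathfrak{po}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\SO{\mathrm{SO}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Hom{Hom}

\title{Chevalley's restriction theorem for Poisson superalgebras\\ and the Leites--Sergeev conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g=\po(0|m)$ be the Poisson Lie superalgebra of a purely odd symplectic space. We determine $S(\g)^\g$, and hence the Casimir elements of $\g$, for every $m$. Restriction to a Cartan subspace is injective, and its image is cut out by explicit conditions of rank one. The result extends to the simple Hamiltonian superalgebras $H(m)$.

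Leites and Sergeev conjectured that the Casimir elements of $\g$ are the classical limits of those of its quantisation. We prove that this holds if and only if $m\le5$.

They also conjectured that $S(m)$ and $\tilde S(m)$ have only scalar Casimir elements for $m>3$. This fails for every such $m$. For $m=2n$ we determine all the invariants, and those of $S(2n)$ form the same algebra as those of $H(2n+1)$.
\end{abstract}

\section{Introduction}

Casimir elements are a basic tool of representation theory and of harmonic analysis on supergroups. They are well understood for the classical Lie superalgebras in Kac's list \cite{Kac77}, but not for those of Cartan type. The most prominent open case comes from fermionic classical mechanics: it is the Grassmann algebra with its Poisson bracket. Leites and Sergeev \cite{LS} proposed a conjectural answer, by way of quantisation. We solve the problem by a different route, and then decide their conjectures.

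Supersymmetrisation identifies the centre of $U(\g)$, as a vector space, with $S(\g)^\g$. We work with the latter throughout.

We need some notation to state the results. Let $m=2n$ or $m=2n+1$, with $n\ge1$. Let $\Lambda=\Lambda_m$ be the complex Grassmann algebra on $\xi_i,\eta_i$, $1\le i\le n$, and on a further generator $\theta$ if $m$ is odd. The Poisson bracket is determined by $\{\xi_i,\eta_i\}=\{\theta,\theta\}=1$, all other pairs of generators commuting. It makes $\Lambda$ a Lie superalgebra $\g=\po(0|m)$. The Berezin integral identifies $\g^*$ with $\Lambda$, with the parity reversed if $m$ is odd.

Put $t_i=\xi_i\eta_i$ and $A=\C[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$. We write
\[
f=\sum_{J\subset\{1,\dots,n\}}f_Jt_J=z+\sum_ia_it_i+\dotsb\in A\ ,\qquad t_J=\prod_{j\in J}t_j\ .
\]
Our Cartan subspace is $A$, embedded in $\g^*$ by $f\mapsto f$ for even $m$ and by $f\mapsto\theta f$ for odd $m$. The Weyl group $W$ of $\SO(m)$ acts on it. For odd $m$, it is generated by the permutations of the $t_i$ and the maps $f\mapsto-f(\dots,-t_i,\dots)$. For even $m$, it is the subgroup with an even number of sign changes.

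The \emph{roots} are the non-zero vectors $\alpha\in\{0,\pm1\}^n$. Let $I$ be the support of $\alpha$, and call $\alpha$ even or odd according to the parity of $|\alpha|=\#I$. Let $A_\alpha\subset A$ be the subalgebra generated by the $t_j$, $j\notin I$, and set
\[
\alpha(f)=\sum_{i\in I}\alpha_i\frac{\partial f}{\partial t_i}\Big|_{t_j=0\ (j\in I)}\in A_\alpha\ ,\qquad H_\alpha=\sum_{i\in I}\alpha_it_{I\setminus i}\ .
\]
For $w\in A_\alpha$, let $D_{\alpha,w}$ be the rational vector field on $A$ with value $w\,\alpha(f)^{-1}H_\alpha$ at $f$. For fixed $\alpha$, these operators commute. Define $\mathcal R_\alpha$ to be
\begin{itemize}
\item the set of all products of the $D_{\alpha,w}$, if $\alpha$ is even;
\item the set of all minors of the matrix $(D_{\alpha,t_Jt_K})_{J,K}$, where $J,K$ run through the subsets disjoint from $I$, if $\alpha$ is odd.
\end{itemize}
Finally, write $f=f'+t_nf''$, with $f'$ and $f''$ free of $t_n$.

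\begin{Th*}[A]
The restriction map $S(\g)^\g\to\C[A]$ is injective. Its image $I_m$ consists of the $W$-invariant polynomials $P$ such that
\begin{enumerate}
\item[(i)] $DP$ is a polynomial for every root $\alpha$ and every $D\in\mathcal R_\alpha$;
\item[(ii)] if $m$ is odd, $P$ is a polynomial in the coefficients of $(f')^2$ and $f''$.
\end{enumerate}
\end{Th*}

For $n\ge2$ and $\kappa\in\C$, the same conditions define a space $I_m^\kappa$ of polynomials on the hyperplane $f_{\{1,\dots,n\}}=\kappa$ of $A$. We prove at the same time that $I_m^\kappa$ is the algebra of invariants on the corresponding hyperplane of $\g^*$. This gives the Casimir elements of the simple superalgebras $H(m)$ (Corollary~\ref{cor:H}).

Quantisation deforms $\Lambda$ into a Clifford algebra, and $\g$ into $\gl(2^{n-1}|2^{n-1})$ or $\mathfrak q(2^n)$. The lowest terms in Planck's constant of the deformed invariants span a subspace $L_m\subset S(\g)^\g$. The conjecture of Leites and Sergeev is that $L_m$ is all of $S(\g)^\g$.

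\begin{Th*}[B]
We have $L_m=S(\g)^\g$ if and only if $m\le5$. For $m=2n\ge6$, the polynomial
\[
(a_1\dotsm a_n)^2(a_1^2+\dots+a_n^2)^2
\]
is the restriction of an invariant of degree $m+4$ which does not lie in $L_m$. For $m=2n+1\ge7$, its product with $z^{m+1}$ is the restriction of an invariant outside $L_m$.
\end{Th*}

Let $S(m)$ be the Lie superalgebra of divergence-free vector fields on $\C^{0|m}$, and $\tilde S(m)$, for even $m$, its simple deformation. A further conjecture in \cite{LS} says that their Casimir elements are scalars if $m>3$.

\begin{Th*}[C]
Let $n\ge2$. The algebra $S(\s)^\s$ is isomorphic to $I^0_{2n+1}$ for $\s=S(2n)$, and to $I^1_{2n+1}$ for $\s=\tilde S(2n)$. Both algebras contain non-constant elements.
\end{Th*}

For odd $m$, we construct a non-scalar Casimir element of $S(m)$ in \ref{par:Sodd}, but we do not determine the whole centre in that case.

We now compare these results with earlier work. For the basic classical superalgebras, the invariants are due to Berezin, Kac, Sergeev and Gorelik \cite{Ber,Kac84,Ser99,Gor04}. For the queer and periplectic series, see \cite{Ser83,Gor01}. Sergeev \cite{Ser99} also describes the invariant polynomials on $W(m)$, $S(m)$ and $\tilde S(m)$. These are not Casimir elements, since those algebras are not self-dual. The Casimir elements of $W(m)$, $m>2$, are scalars, see \cite{LS}. Leites and Sergeev checked their conjectures for small parameters, so the positive half of Theorem~(B) overlaps with their work. Gorelik and Serganova \cite{GS} computed the Shapovalov determinant of $\po(0|2n)$. We know of no earlier description of $S(\g)^\g$ for general $m$.

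The method is that of Alldridge, Hilgert and Zirnbauer \cite{AHZ}. One extends a polynomial on the Cartan subspace to a rational invariant by means of radial parts, and removes the poles one root hyperplane at a time. The image of the restriction map is then the common domain of the radial operators of rank one. Reduction to rank one also underlies the recent Harish-Chandra theorem for supersymmetric spaces \cite{RSSS}. Both papers require a reductive even part, which $\g$ does not have for $m\ge5$.

In our setting, the roots take values in the local algebras $A_\alpha$, and the subalgebras of rank one are current algebras over $A_\alpha$. Invariants of the related current algebra $\gl(1|1)[t]$ were computed by Molev and Mukhin \cite{MM}. For odd $m$, there is also a polar divisor whose generic point is not conjugate into the Cartan subspace. It is responsible for condition (ii).

The existence of some non-scalar central element for $S(2n)$ can also be extracted from Gorelik's anticentre \cite{Gor00} and the primeness theorem of Wilson and Pritchard \cite{WP}. Theorem~(C) determines all of them. Its proof uses the description of coadjoint orbits by vorticity, familiar from hydrodynamics \cite{AK}.

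\medskip\noindent
The paper is arranged as follows. Sections 2.1 and 2.2 recall the root decomposition and the quantisation, and section 2.3 contains two general lemmas on rational invariants. We compute the radial parts in section 3.1, and prove Theorem~(A) in section 3.2. Section 3.3 gives the negative half of Theorem~(B), and section 3.4 proves Theorem~(C). In section 4.1 we treat $H(m)$, and $S(m)$ for odd $m$. In section 4.2 we compute the invariants for $m\le5$, which completes Theorem~(B).

\section{Some basic facts and definitions}

The ground field is $\C$. Subscripts $0$ and $1$ denote even and odd parts. In formulae involving odd coordinates, points have coefficients in an auxiliary supercommutative algebra.

\subsection{Roots of the Poisson superalgebra}

\begin{Par}\label{par:group}
Normalise the Berezin integral by $\int t_1\dotsm t_n=1$ for even $m$, and by $\int\theta t_1\dotsm t_n=1$ for odd $m$. The form $\int xy$ is invariant and non-degenerate, of parity $m$. So $S(\g)$ is the algebra of polynomials on $X=\g^*=\Pi^m\Lambda$, where $\Pi$ reverses the parity. The affine hyperplanes $X^\kappa=\{\int x=\kappa\}$ are $\g$-stable. The \emph{linear}, \emph{quadratic}, \dots\ parts of $x$ are its components in $\Lambda^1,\Lambda^2,\dots$

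Let $G$ be the connected group of automorphisms of $\Lambda$ with Lie algebra $\ad\g_0$. It is the semi-direct product of $\SO(m)$, with Lie algebra $\Lambda^2$, and a unipotent group with Lie algebra $\Lambda^4\oplus\Lambda^6\oplus\dotsb$. The $t_i$ span the Lie algebra of a maximal torus $T$. The $T$-fixed parts of $\g_0$ and of $X_0$ are the two copies of $A$, and the first acts trivially on the second. Hence the normaliser of $T$ in $G$ acts on $A\subset X_0$ through $W$.
\end{Par}

\begin{Par}
For a root $\alpha$, let $e_\alpha$ be the product, in some order, of the $\xi_i$ with $\alpha_i=1$ and the $\eta_i$ with $\alpha_i=-1$. Then $\Lambda_{2n}=A\oplus\bigoplus_\alpha A_\alpha e_\alpha$. For $f\in A$ and $u,v\in A_\alpha$, we have
\begin{equation}\label{eq:roots}
\{f,ue_\alpha\}=\alpha(f)ue_\alpha\ ,\quad\{ue_\alpha,ve_{-\alpha}\}=\pm uvH_\alpha\ ,\quad
\alpha(uH_\alpha)=\begin{cases}\pm2u&|\alpha|=2\ ,\\0&|\alpha|\ne2\ .\end{cases}
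\end{equation}
The first formula follows from $\{t_i,e_\alpha\}=\alpha_ie_\alpha$ and $t_ie_\alpha=0$ for $i\in I$. The second follows from the first by invariance of the form, since $e_\alpha e_{-\alpha}=\pm t_I$. The third is immediate. For odd $m$ and homogeneous $y,f\in\Lambda_{2n}$, we also have
\begin{equation}\label{eq:theta}
\{y,\theta f\}=\pm\theta\{y,f\}\ ,\qquad\{\theta y,\theta f\}=\pm yf\ .
\end{equation}

The element $\alpha(f)$ is invertible if and only if its constant term $\langle\alpha,a\rangle=\sum\alpha_ia_i$ is non-zero. Let $A^{\mathrm{reg}}$ be the set of $f$ for which this holds for all roots, and for which $z\ne0$ if $m$ is odd.
\end{Par}

\begin{Par}\label{par:flow}
The flow of $D_{\alpha,w}$ is easy to describe. If $|\alpha|\ne2$, then $\alpha(f)$ is constant along it, and its time-one map is $f\mapsto f+w\alpha(f)^{-1}H_\alpha$. If $|\alpha|=2$, then $A=A_\alpha H_\alpha\oplus\ker\alpha$. The flow fixes the component in $\ker\alpha$, and its time-one map replaces $\alpha(f)^2$ by $\alpha(f)^2\pm4w$. In both cases, the $D_{\alpha,w}$ commute for fixed $\alpha$. They are tangent to the hyperplanes $A^\kappa=A\cap X^\kappa$.
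\end{Par}

\subsection{Quantisation}

\begin{Par}\label{par:quant}
Let $\mathit{Cl}$ be the Clifford algebra with the relations $xy+yx=2\{x,y\}$ for $x,y\in\Lambda^1$. Identify it with $\Lambda$ by antisymmetrisation. Under the supercommutator, it is $\gl(2^{n-1}|2^{n-1})$ for even $m$ and $\mathfrak q(2^n)$ for odd $m$. The form $\int xy$ is invariant for this bracket too.

Let $\sigma_\hbar$ act on $\Lambda^j$ by $\hbar^j$. The brackets $(2\hbar^2)^{-1}\sigma_\hbar^{-1}[\sigma_\hbar x,\sigma_\hbar y]$ depend polynomially on $\hbar$, and give the Poisson bracket at $\hbar=0$. For $\hbar\ne0$, their invariants are the $F\circ\sigma_\hbar$, where $F$ is an invariant of $\mathit{Cl}$. The lowest non-zero coefficient of $F\circ\sigma_\hbar$ as a polynomial in $\hbar$ is therefore $\g$-invariant. We call it the \emph{lowest term} of $F$, and let $L_m$ be the span of the lowest terms of all homogeneous $F$. In each degree, $L_m$ has the same dimension as the space of invariants of $\mathit{Cl}$.

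On $\C[A]$, give $f_J$ the \emph{weight} $|J|$. For polynomials of a fixed degree, taking the lowest term in $\hbar$ amounts to taking the component of lowest weight.
\end{Par}

\begin{Par}\label{par:known}
We use the following known facts \cite{Ser83,Ser99}, see also \cite[Chapter 2 and Appendix A]{CW}. The invariant polynomials on $\gl(N|N)$ are generated by the supertraces of powers. The Hilbert series of the symmetric invariants of $\gl(N|N)$ and of $\mathfrak q(N)$ are
\begin{equation}\label{eq:series}
\sum_{j=0}^N\frac{q^{j^2}}{(q)_j^2}\quad\text{and}\quad\sum_{j=0}^N\frac{q^{j(j+1)/2}}{(q)_j}\ ,\qquad(q)_j=(1-q)\dotsm(1-q^j)\ .
\end{equation}
They count the partitions in the $(N,N)$-hook and the strict partitions with at most $N$ parts, respectively.

In $\mathit{Cl}$ we have $t_i^2=1$. For even $m$, the eigenvalues of $f\in A$ on the spinor module are the values $f(\varepsilon)$, $\varepsilon\in\{\pm1\}^n$, of the multilinear polynomial $f$. The parity of the eigenvector is given by $\varepsilon_1\dotsm\varepsilon_n$. So every invariant of $\mathit{Cl}$ restricts on $A$ to a polynomial in the
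\[
r_j(f)=\sum_\varepsilon\varepsilon_1\dotsm\varepsilon_n\,f(\varepsilon)^j\ ,\qquad j\ge1\ .
\]
This is also true for odd $m$, because the restriction of an invariant to $\theta\Lambda_{2n}$ is an invariant of the Clifford algebra on $2n$ generators.
\end{Par}

\subsection{Rational invariants}

Let $\s$ be a finite-dimensional Lie superalgebra, and $V$ a finite-dimensional $\s$-module or a stable affine subspace of one. Put $R(V)=\C(V_0)\otimes\bigwedge V_1^*$, and let $F\mapsto\bar F$ be the projection onto $\C(V_0)$. We call $F$ \emph{regular} at $x\in V_0$ if all its coefficients are. The remaining points form the \emph{polar set} of $F$, which is empty or a hypersurface. If $F$ is invariant, the polar set is stable under the connected group generated by $\s_0$.

The first lemma is a dual form of the radial component map of \cite[section 3.1]{AHZ}.

\begin{Lem}\label{lem:ext}
Assume that $\s_1\to V_1:y\mapsto y\cdot x$ is bijective for some $x\in V_0$. Then $F\mapsto\bar F$ is a bijection $R(V)^\s\to\C(V_0)^{\s_0}$.
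\end{Lem}

\begin{proof}
Define $\Gamma:R(V)\to\Hom_{U(\s_0)}(U(\s),\C(V_0))$ by $\Gamma(F)(u)=\overline{uF}$. Filter the source by the order of vanishing in the odd coordinates. Filter the target by the subspaces of maps which vanish on products of fewer than $k$ elements of $\s_1$. Both filtrations are finite, and $\Gamma$ respects them. By the Poincar\'e--Birkhoff--Witt theorem, the induced map in degree $k$ is
\[
\C(V_0)\otimes{\textstyle\bigwedge^k}V_1^*\to\C(V_0)\otimes{\textstyle\bigwedge^k}\s_1^*\ .
\]
Up to sign, it is the $k$-th exterior power of the transpose of $y\mapsto y\cdot x$, at the generic point $x$. So $\Gamma$ is bijective.

Since $\Gamma(yF)(u)=\Gamma(F)(uy)$, the element $F$ is invariant if and only if $\Gamma(F)$ vanishes on $U(\s)\s$. The maps with this property correspond to $\C(V_0)^{\s_0}$, by evaluation at $1$.
\end{proof}

Call an affine subspace $S\subset V$ \emph{transversal} at $x\in S_0$ if $\s\cdot x+T_xS=T_xV$.

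\begin{Lem}\label{lem:slice}
Let $S$ be transversal at $x$, and $F\in R(V)^\s$. Then $F|_S\in R(S)$ is defined, and it determines $F$. If $F|_S$ is regular at $x$, then so is $F$.
\end{Lem}

\begin{proof}
Choose a graded subspace $\mathfrak r\subset\s$ which maps isomorphically onto a complement of $T_xS$. The map $\mathfrak r\times S\to V:(y,s)\mapsto e^ys$ is a local isomorphism of complex supermanifolds at $(0,x)$. As the polar set is stable and nowhere dense, it does not contain $S_0$. So $F|_S$ is defined. By invariance, the pull-back of $F$ is the meromorphic function $(y,s)\mapsto F(s)$. Both assertions follow.
\end{proof}

\section{Chevalley's restriction theorem}

In sections 3.1 and 3.2, we treat $X$ and, for $n\ge2$, the hyperplanes $X^\kappa$ together. In the second case, every subspace of $X$ is to be intersected with $X^\kappa$.

\subsection{Radial parts}

\begin{Prop}\label{prop:rational}
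The subspace $A$ is transversal at all points of $A^{\mathrm{reg}}$. Restriction is a bijection $R(X)^\g\to\C(A)^W$.
\end{Prop}

\begin{proof}
Transversality follows from \eqref{eq:roots} and \eqref{eq:theta}. In particular, $G\cdot A$ is dense in $X_0$. Moreover, at points of $A^{\mathrm{reg}}$ the map $\g_1\to X_1$ is onto, and hence bijective. By Lemma~\ref{lem:ext}, $R(X)^\g\cong\C(X_0)^G$.

Suppose that $x$ and $gx$ lie in $A$, where $g\in G$. Then $T$ and $gTg^{-1}$ are maximal tori of the stabiliser of $gx$, so they are conjugate in it. We may thus assume that $g$ normalises $T$, and then $gx\in Wx$ by \ref{par:group}. For $P\in\C(A)^W$, the function $(g,x)\mapsto P(x)$ is therefore constant on the general fibres of the dominant map $G\times A\to X_0$. As the characteristic is zero, it descends to an element of $\C(X_0)^G$. Conversely, the restriction of an invariant is $W$-invariant and determines it.
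\end{proof}

\begin{Prop}\label{prop:rankone}
Let $m$ be even, $\alpha$ a root, and $\mathfrak l_\alpha=A\oplus A_\alpha e_\alpha\oplus A_\alpha e_{-\alpha}$. Let $F\in R(X)^\g$ restrict to a polynomial $P$ on $A$. Then $F|_{\mathfrak l_\alpha}$ is a polynomial if and only if $DP$ is a polynomial for all $D\in\mathcal R_\alpha$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:slice}, $F$ is regular on $A^{\mathrm{reg}}$. Consider $x=f+ue_\alpha+ve_{-\alpha}$ with $f\in A^{\mathrm{reg}}$. The coordinates of $u,v\in A_\alpha$ have the parity of $\alpha$. We claim that the Taylor expansion of $F$ in $u,v$ is
\begin{equation}\label{eq:radial}
F(x)=\sum_{k\ge0}\frac1{k!}\bigl(D_{\alpha,\pm uv}^kP\bigr)(f)\ .
\end{equation}
Put $c=\alpha(f)$.

Let $|\alpha|\ne2$. By \eqref{eq:roots}, $\exp\ad(uc^{-1}e_\alpha)$ maps $x$ to $f\pm uvc^{-1}H_\alpha+ve_{-\alpha}$. Applying $\exp\ad(-vc^{-1}e_{-\alpha})$ then removes the last term and changes nothing else. So $F(x)=P(f\pm uvc^{-1}H_\alpha)$.

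Let $|\alpha|=2$. Then $\mathfrak l_\alpha$ is the direct sum of its central ideal $\ker\alpha$ and of $\mathfrak{sl}_2(A_\alpha)$. The second component of $x$ is the matrix $\bigl(\begin{smallmatrix}c/2&u\\\pm v&-c/2\end{smallmatrix}\bigr)$. For small $u,v$, it is conjugate to the diagonal matrix with entries $\pm\frac12\sqrt{c^2\pm4uv}$. In both cases, \eqref{eq:radial} now follows from \ref{par:flow}.

If $\alpha$ is odd, write $u=\sum u_Jt_J$ and $v=\sum v_Kt_K$. Then $D_{\alpha,uv}=\sum u_Jv_KD_{\alpha,t_Jt_K}$, where the $u_J,v_K$ are odd. The sum \eqref{eq:radial} is finite. Up to sign, the coefficients of its monomials in the $u_J,v_K$ are $P$ and the $DP$, $D\in\mathcal R_\alpha$. This proves the assertion.

Let $\alpha$ be even. If $F|_{\mathfrak l_\alpha}$ is a polynomial, put $v=1$ in \eqref{eq:radial} and polarise in $u$. This shows that all $DP$ are polynomials. Conversely, suppose that they are. Each $D_{\alpha,w}$ lowers the degree by at least $2$, so \eqref{eq:radial} terminates, and $F|_{\mathfrak l_\alpha}$ is a polynomial.
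\end{proof}

\subsection{Proof of Theorem (A)}

By Proposition~\ref{prop:rational}, restriction is injective with values in $\C[A]^W$. Let $P\in\C[A]^W$, and let $F\in R(X)^\g$ be its extension. We have to show that $F$ is a polynomial if and only if (i) and (ii) hold.

\begin{proof}[Proof for even $m$]
Condition (i) is necessary by Proposition~\ref{prop:rankone}. Assume that it holds. Let $\delta$ be the invariant polynomial on $\Lambda^2=\mathfrak{so}(m)$ with value $\prod_\alpha\langle\alpha,a\rangle$ at $\sum a_it_i$. Regard it as a function on $X_0$, through the quadratic part.

Let $x\in X_0$ with $\delta(x)\ne0$. The quadratic part of $x$ is regular semi-simple, so we may assume it to be $\sum a_it_i$. By \eqref{eq:roots}, the unipotent radical of $G$ allows us to remove the root components of $x$, one degree at a time. So $x$ is conjugate to a point of $A^{\mathrm{reg}}$, and $F$ is regular at $x$.

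Suppose that $Z$ is an irreducible component of the polar set. By the above, it is the zero set of an irreducible factor of $\delta$. This factor is again an invariant polynomial on $\mathfrak{so}(m)$. Its restriction to the span of the $t_i$ is a non-constant divisor of $\prod_\alpha\langle\alpha,a\rangle$, so it vanishes on a hyperplane $\langle\alpha,a\rangle=0$. The only roots proportional to $\alpha$ are $\pm\alpha$. Hence $Z$ contains a point $f\in A$ at which $\langle\beta,a\rangle\ne0$ for all $\beta\ne\pm\alpha$.

By \eqref{eq:roots}, $\mathfrak l_\alpha$ is transversal at $f$. Proposition~\ref{prop:rankone} and Lemma~\ref{lem:slice} show that $F$ is regular at $f$. This is a contradiction, so $F$ is a polynomial.
\end{proof}

\begin{proof}[Proof for odd $m$]
Let $Q(x)$ be the constant term of $\{x,x\}$, for $x\in X_0$. It is a non-degenerate quadratic form in the linear part of $x$. Since $m\ge3$, the hypersurface $Q=0$ is irreducible.

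\emph{Step 1: the complement of $Q=0$.} Let $Q(x)\ne0$. After a rotation, the linear part of $x$ is $z\theta$ with $z\ne0$. By \eqref{eq:theta}, the terms of $x$ free of $\theta$ can be removed one degree at a time. So $x$ is conjugate to some $\theta f$, where $f\in\Lambda_{2n}$ is even with constant term $z$. Again by \eqref{eq:theta}, $\theta\Lambda_{2n}$ is transversal at this point.

The restriction of $F$ to $\theta\Lambda_{2n}$ is the rational $\po(0|2n)$-invariant which extends $P$. By the even case, it is a polynomial if and only if (i) holds. So (i) is necessary. By Lemma~\ref{lem:slice}, it implies that $F$ is regular wherever $Q\ne0$.

\emph{Step 2: condition (ii) is necessary.} Let $B\subset A$ be generated by $t_1,\dots,t_{n-1}$, and let $T'\subset T$ be the corresponding subtorus. The $T'$-fixed part of $\g$ is
\[
\s=\Lambda(\theta,\xi_n,\eta_n)\otimes B=\po(0|3)\otimes B\ .
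\]
For $\sigma,\nu\in B$, consider $x=\xi_n+\frac12\sigma\eta_n+\nu\theta t_n$. If $\sigma$ is invertible, then $x$ is conjugate under $\SO(3,B)\subset G$ to $\theta(\sqrt\sigma+t_n\nu)$. If $F$ is a polynomial, then $p(\sigma,\nu)=F(x)$ is a polynomial with $P(f)=p((f')^2,f'')$. This is (ii).

\emph{Step 3: the hypersurface $Q=0$.} Assume (i), and let $P(f)=p((f')^2,f'')$ with a polynomial $p$. Let $S$ be the $T'$-fixed part of $X$, and $\int_3$ the Berezin integral in $\theta,\xi_n,\eta_n$. The functions
\[
\nu(x)={\textstyle\int_3}x\ ,\qquad\mu(x)={\textstyle\int_3}x\{x,x\}
\]
are $B$-valued, $\s$-invariant polynomials on $S$. At $x=\theta f$ we have $\{x,x\}=f^2$, so $\nu=f''$ and $\mu=3(f')^2f''$.

Taking $T'$-fixed parts in Proposition~\ref{prop:rational}, we see that $A$ is transversal in $S$ for the action of $\s$. By Lemma~\ref{lem:slice},
\[
F|_S=p\bigl(\tfrac13\mu\nu^{-1},\nu\bigr)\ .
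\]
This is regular wherever the constant term of $\nu$ is non-zero.

Choose $x\in S_0$ with linear part $\xi_n$ and cubic part $b\eta_n+\theta t_n$, where $b=\sum_{i<n}b_it_i$ is generic. Then $Q(x)=0$, and $F|_S$ is regular at $x$. The quadratic part of $\frac12\{x,x\}$ is $b\pm\theta\xi_n$, whose semi-simple part is $b$. Therefore $(\ad x)^2=\frac12\ad\{x,x\}$ is invertible on every non-zero weight space of $T'$ in $\Lambda$. So $S$ is transversal at $x$, and $F$ is regular at $x$.

By Step 1, the polar set is empty or equal to the irreducible hypersurface $Q=0$. We have just excluded the second possibility.
\end{proof}

\subsection{Proof of Theorem (B) for $m\ge6$}

Put $\pi=a_1\dotsm a_n$ and $p_{2l}=\sum_ia_i^{2l}$. Let $h\ne0$ be a symmetric polynomial in $a_1^2,\dots,a_n^2$, homogeneous of degree $d$ in $a$. For $k\ge0$, set $P=z^k\pi^2h$.

\begin{Lem}\label{lem:member}
We have $P\in I_{2n}$. If $k$ is even and $k\ge2n+d-2$, then $P\in I_{2n+1}$.
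\end{Lem}

\begin{proof}
The polynomial $P$ depends only on $z$ and $a$. It is $W$-invariant in both cases. If $|\alpha|\ge3$, then $A_\alpha H_\alpha$ has no terms of degree less than $2$, so all $D_{\alpha,w}$ annihilate $P$.

Let $\alpha$ have support $\{i,j\}$. On functions of $z$ and $a$, the operator $D_{\alpha,w}$ is a multiple of $(a_i\pm a_j)^{-1}(\partial_{a_i}\pm\partial_{a_j})$. This preserves the polynomials which are invariant under the reflection in $a_i\pm a_j=0$.

Let $\alpha$ have support $\{i\}$. The $D_{\alpha,w}$ annihilate the coefficients of $\alpha(f)$, among them $a_i$. On functions of these coefficients and of $z,a$, we have
\[
D_{\alpha,1}=a_i^{-1}\partial_z-a_i^{-2}\sum_{j\ne i}f_{\{i,j\}}\partial_{a_j}\ ,\quad D_{\alpha,t_j}=a_i^{-1}\partial_{a_j}\ ,\quad D_{\alpha,t_J}=0\quad(|J|\ge2)\ .
\]
Up to sign, the non-zero minors are $D_{\alpha,1}$, $D_{\alpha,t_j}$ and $D_{\alpha,t_j}D_{\alpha,t_l}$. Their denominators divide $a_i^2$, and so (i) holds.

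Finally, $z^2$ and the $2za_j$, $j<n$, are coefficients of $(f')^2$, and $a_n$ is a coefficient of $f''$. Each monomial of $\pi^2h$ has even degree at most $2n+d-2$ in $a_1,\dots,a_{n-1}$. This gives (ii) for the stated $k$.
\end{proof}

\begin{Prop}\label{prop:nolift}
Let $d<2n$. If $P$ is the restriction of an element of $L_m$, then $\pi^2h$ is proportional to the homogeneous component of degree $2n+d$ of $\prod_i\sinh^2a_i$.
\end{Prop}

\begin{proof}
The polynomial $P$ has degree $K=k+2n+d$ and weight $2n+d$. By \ref{par:quant} and \ref{par:known}, it is the component of lowest weight of some homogeneous $E\in\C[r_1,r_2,\dots]$ of degree $K$.

The substitution $t_1\mapsto-t_1$ preserves weights, fixes $P$, and changes the sign of each $r_j$. By averaging, we may assume that every term of $E$ is a product of an even number of the $r_j$. A monomial $f_{J_1}\dotsm f_{J_j}$ occurs in $r_j$ only if the sets $J_1,\dots,J_j$ cover $\{1,\dots,n\}$. So all components of $r_j$ have weight at least $n$. Since $4n>2n+d$, we may discard the products of four or more factors. Thus $E$ is a linear combination of the $r_jr_{K-j}$.

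Now set $f_J=0$ for $|J|\ge2$. Then $\sum_jr_js^j/j!=2^ne^{sz}\prod_i\sinh(sa_i)$. Hence there is a linear functional $\lambda$ on the forms of degree $K$ in two variables $s,s'$, extended by zero to the other degrees, such that
\[
E=\lambda\Bigl(e^{(s+s')z}\prod_i\sinh(sa_i)\sinh(s'a_i)\Bigr)\ .
\]
The product equals $\pi^2(ss')^n\sum_jM_j$, where $M_j$ has degree $2j$ both in $(s,s')$ and in $a$, and
\[
\sum_jM_j=\exp\Bigl(\tfrac16(s^2+s'^2)p_2-\tfrac1{180}(s^4+s'^4)p_4+\dotsb\Bigr)\ .
\]
For symmetric forms $\phi(s,s')$ of degree $d$, put $\lambda'(\phi)=\lambda((ss')^n(s+s')^k\phi)$. For $2j\le d$, the component of $E$ of weight $2n+2j$ is
\[
\frac{\pi^2z^{k+d-2j}}{(k+d-2j)!}\,\lambda'\bigl((s+s')^{d-2j}M_j\bigr)\ .
\]
It vanishes if $2j<d$. Since $p_2,\dots,p_{2n}$ are algebraically independent, we may take the coefficient of $p_2^j$. This gives
\[
\lambda'\bigl((s+s')^{d-2j}(s^2+s'^2)^j\bigr)=0\quad\text{for }0\le2j<d\ .
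\]
Every symmetric form of even degree is a polynomial in $(s+s')^2$ and $s^2+s'^2$. Therefore $\lambda'$ is a multiple of evaluation at $(s,s')=(1,-1)$. The component with $2j=d$ is $P$, and the assertion follows.
\end{proof}

\begin{Par}
Let $n\ge3$ and $d=4$. By Proposition~\ref{prop:nolift}, $P$ can come from $L_m$ only if $h$ is proportional to $5p_2^2-p_4$. This excludes $h=p_2^2$. Take $k=0$ for $m=2n$, and $k=2n+2$ for $m=2n+1$. By Lemma~\ref{lem:member} and Theorem~(A), $P$ is the restriction of an invariant. This proves Theorem~(B) for $m\ge6$.

The argument gives more. For $m=2n$ and even $d<2n$, the codimension of $L_m$ in degree $2n+d$ is at least the number of partitions of $d/2$, minus one.
\end{Par}

\subsection{Proof of Theorem (C)}

\begin{Par}\label{par:pairs}
Let $n\ge2$ and $\kappa\in\{0,1\}$. On $\C^{0|2n}$, let $\mathrm{vol}_\kappa$ be the standard volume form multiplied by $1+\kappa t_1\dotsm t_n$. Its integral is $\kappa$. The vector fields which preserve it form the Lie superalgebra $\s=S(2n)$ for $\kappa=0$, and $\s=\tilde S(2n)$ for $\kappa=1$.

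The pairing $\int\beta(D)\,\mathrm{vol}_\kappa$ between $1$-forms $\beta$ and vector fields $D$ is even and non-degenerate. The annihilator of the exact forms is $\s$. By the Poincar\'e lemma, $\beta\mapsto d\beta$ identifies $\s^*$ with the space $Y$ of closed $2$-forms. The value of $\omega\in Y_0$ at the origin is a symmetric matrix, whose corank we call the corank of $\omega$.

Below, all objects are families over a base superscheme, and we pass to \'etale covers of the base when needed.
\begin{itemize}
\item A \emph{pair} consists of an even closed $2$-form $\omega$ and an even nowhere vanishing volume form $\mathrm{vol}$ on $\C^{0|2n}$, with $\int\mathrm{vol}=\kappa$.
\item A \emph{triple} consists of an even symplectic form $\hat\omega$ on $\C^{0|2n+1}$, one of its two Liouville volume forms $\widehat{\mathrm{vol}}$, and an odd function $x$, with $\int x\,\widehat{\mathrm{vol}}=\kappa$.
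\end{itemize}

The volume form of a pair can be transformed into $\mathrm{vol}_\kappa$. Indeed, a linear map normalises its constant term. The terms of degree $j$, $0<j<2n$, can be removed successively, because each element of $\Lambda^j$ is the divergence of a vector field of degree $j$. The top term is then the integral. The stabiliser of $\mathrm{vol}_\kappa$ has Lie superalgebra $\s$. It is connected, its underlying group being an extension of $\mathrm{SL}(2n)$ by a unipotent group. Hence the invariant polynomials on $Y$ are the same as the functions of pairs which are invariant under isomorphism.

Likewise, by Darboux's theorem \cite{Kos}, $(\hat\omega,\widehat{\mathrm{vol}})$ can be brought into standard form. The stabiliser is connected, with underlying group $G$ and Lie superalgebra $\po(0|2n+1)/\C$. Hence the invariant polynomials on $X^\kappa$, for $m=2n+1$, are the same as the functions of triples which are invariant under isomorphism.
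\end{Par}

\begin{Par}\label{par:corr}
Consider a triple for which the linear part of $x$ vanishes nowhere on the base. The equation $x=0$ defines a submanifold $M\cong\C^{0|2n}$. It carries the pair
\[
\omega=\hat\omega|_M\ ,\qquad\int_M\phi|_M\,\mathrm{vol}=\int\phi\,x\,\widehat{\mathrm{vol}}\ ,
\]
where $\phi$ runs through the functions on $\C^{0|2n+1}$. The form $\omega$ is non-degenerate if and only if $Q(x)\ne0$. We need two properties of this construction.

(a) \emph{Every pair of corank at most one arises in this way, locally on the base.} Add an odd coordinate $\theta$. At a point of corank $0$, put $\hat\omega=\omega+d\theta\,d\theta$. At a point of corank $1$, put $\hat\omega=\omega+d\theta\,d\ell$, where $\ell$ is a linear coordinate which is non-zero on the kernel. In both cases, $\hat\omega$ is symplectic near the point. Let $x=\theta f$, with $f$ an even invertible function on $\C^{0|2n}$. The induced volume form is $f$ times a fixed nowhere vanishing one, so a suitable $f$ gives $\mathrm{vol}$.

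(b) \emph{A triple with $Q(x)\ne0$ is determined by its pair, up to local isomorphism.} Bring $\hat\omega$ into standard form, and remove the constant term of $x$ by a translation. As in Step 1 of section 3.2, we may then assume that $x=\theta f$. The pair consists of the standard symplectic form and $f$ times its Liouville form. An isomorphism of two such pairs is symplectic, so it multiplies the Liouville form by a sign $e$. Extending it by $\theta\mapsto e\theta$ gives an isomorphism of the triples.
\end{Par}

\begin{proof}[Proof of Theorem (C)]
Let $F_Y$ be an invariant polynomial on $Y$. Evaluating it on the pair of a triple gives an invariant regular function on the open subset of $X^\kappa$ where the linear part is non-zero. The complement has codimension $2n+1$ in $X_0^\kappa$. So this function is a polynomial $F_X$.

Conversely, let $F_X$ be an invariant polynomial on $X^\kappa$. Evaluating it on the triples from \ref{par:corr}\,(a) gives regular functions on an \'etale cover of the locus of corank at most one in $Y$. By \ref{par:corr}\,(b), they are invariant and independent of all choices over the dense open locus of corank zero, and therefore everywhere. So they descend to an invariant regular function. The locus of corank at least two has codimension $3$ in $Y_0$, so this function is a polynomial $F_Y$.

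These two algebra homomorphisms are mutually inverse, as one sees on the non-degenerate loci. By Theorem~(A) for $X^\kappa$, we obtain $S(\s)^\s\cong I^\kappa_{2n+1}$. This algebra contains the non-constant polynomials of Lemma~\ref{lem:member}.
\end{proof}

\section{Examples}

\subsection{Scope of the theory}

For $m\ge4$, the simple Hamiltonian superalgebra is $H(m)=\{x\in\g\mid\int x=0\}/\C$. Its dual is $X^0/\C$.

\begin{Cor}\label{cor:H}
Restriction identifies $S(H(m))^{H(m)}$ with $I_m^0$ for odd $m$, and with $\{P\in I_m^0\mid\partial_zP=0\}$ for even $m$. In particular, the symmetric invariants of $S(2n)$ and of $H(2n+1)$ form isomorphic algebras.
\end{Cor}

\begin{proof}
Let $F$ be a $\g$-invariant polynomial on $X^0$. Its derivative in the direction of the central element $1$ is again invariant. For even $m$, the derivative restricts to $\partial_zP$ on $A^0$. For odd $m$, it is odd, so it restricts to zero and hence vanishes. Thus the polynomials in the statement are exactly the restrictions of the $\g$-invariants on $X^0/\C$.

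It remains to show that every $H(m)$-invariant $F$ on $X^0/\C$ is annihilated by the top monomial $\tau$ of $\Lambda$. The image of $A^0$ is generically transversal for the action of $H(m)$. For even $m$, this follows from \eqref{eq:roots}. For odd $m$, we also need multiplication by $f$ to map the elements of $A$ without top term onto $A/\C$. This holds if $f^{-1}$ has a non-zero top term, for instance for $f=1+\sum t_i$.

By Lemma~\ref{lem:slice}, the $H(m)$-invariants are determined by their restrictions to $A^0$. In particular, they are even. Now $\tau F$ is $H(m)$-invariant. It vanishes on $A^0$, because $\tau$ acts trivially on $A$ for even $m$, and is odd for odd $m$. So $\tau F=0$.
\end{proof}

\begin{Par}\label{par:Sodd}
The algebra $\s=S(m)$ with odd $m\ge3$ lies outside the scope of Theorem~(C). It still has a non-scalar Casimir element. The construction is modelled on known ones for the periplectic series \cite{Gor01} and in positive characteristic \cite{Dzh}.

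Write $\s=\s^{(-1)}\oplus\dots\oplus\s^{(m-2)}$, where $\s^{(0)}=\mathfrak{sl}(m)$. Let $\zeta_i$ be coordinates on $\C^{0|m}$, and $\partial_i$ the corresponding basis of $\s^{(-1)}$. The top component $\s^{(m-2)}$ is odd. The product $e\in S(\s)$ of a basis of this component is annihilated by $\s^{(\ge0)}$. The module induced from the trivial $\s^{(\ge0)}$-module is the dual of $\Lambda$. In it, $\partial_1\dotsm\partial_m\otimes1$ is the Berezin integral up to sign, and is therefore invariant. Hence
\[
c=\ad\partial_1\dotsm\ad\partial_m\,(e)\in S(\s)^\s\ .
\]

To see that $c\ne0$, choose the basis so as to contain the $m$ fields $x_j=(\prod_{i\ne j}\zeta_i)\partial_j$. The coefficient in $c$ of the product of the other basis vectors is $\sum_\sigma\pm\prod_j[\partial_{\sigma(j)},x_j]$, where $\sigma$ runs through the permutations. We have $[\partial_j,x_j]=0$, and the $[\partial_i,x_j]$, $i\ne j$, are linearly independent even elements of $\s^{(m-3)}$. So the sum is non-zero.
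\end{Par}

\subsection{The cases $m\le5$}

Since $L_m$ is a graded subspace of $S(\g)^\g$, it suffices to show that $I_m$ has the Hilbert series \eqref{eq:series}. We leave aside $m=1$, where $\g\cong\mathfrak q(1)$ and the deformation is trivial.

\begin{Par}
Let $n=1$ and $f=z+at_1$. The only operator is $a^{-1}\partial_z$. So $I_2=\C\oplus a\C[z,a]$ and $I_3=\C\oplus a\C[z^2,a]$. The Hilbert series are
\[
1+\frac q{(1-q)^2}\quad\text{and}\quad1+\frac q{(1-q)(1-q^2)}\ .
\]
These are the series of $\gl(1|1)$ and $\mathfrak q(2)$.
\end{Par}

\begin{Par}
Let $m=4$ and $f=z+at_1+bt_2+yt_1t_2$. Then $\C[A]^W=\C[z,y,a^2+b^2,ab]$, and the even roots impose no further condition. The odd roots are all conjugate. For $\alpha=(1,0)$, the non-zero minors are, up to sign,
\[
a^{-1}\partial_z-a^{-2}y\,\partial_b\ ,\qquad a^{-1}\partial_b\ ,\qquad a^{-2}\partial_b^2\ .
\]
Write $P\equiv P_0+aP_1$ modulo $a^2$, with $P_0,P_1\in\C[z,b,y]$. Condition (i) says that $\partial_bP_0=0$ and $\partial_zP_0=y\,\partial_bP_1$. By $W$-invariance, $P_1$ is odd in $b$. So $I_4$ consists of the polynomials
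\begin{equation}\label{eq:I4}
P=P_0+ab\,y^{-1}\partial_zP_0+a^2b^2P_2\ ,\qquad P_0\in\C\oplus y\C[z,y]\ ,\quad P_2\in\C[A]^W\ .
\end{equation}
Its Hilbert series is
\[
1+\frac q{(1-q)^2}+\frac{q^4}{(1-q)^2(1-q^2)^2}\ ,
\]
which is that of $\gl(2|2)$.
\end{Par}

\begin{Par}
Let $m=5$. By symmetry in $a$ and $b$, condition (ii) says that $P$ lies in $\C[z^2,za,b,y]\cap\C[z^2,zb,a,y]$. This intersection is spanned by the monomials $a^ib^jz^ky^l$ with $k\ge\max(i,j)$ and $i\equiv j\equiv k\pmod2$.

In \eqref{eq:I4}, we therefore have $P_0\in\C\oplus y\C[z^2,y]$. The last summand runs through the span of the symmetrised monomials with $2\le i\le j\le k$, all three of the same parity. The Hilbert series of $I_5$ is
\[
1+\frac q{(1-q)(1-q^2)}+\frac{q^6}{(q)_4}
=1+\frac q{(q)_1}+\frac{q^3}{(q)_2}+\frac{q^6}{(q)_3}+\frac{q^{10}}{(q)_4}\ ,
\]
which is that of $\mathfrak q(4)$. This completes the proof of Theorem~(B).
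\end{Par}

\end{document}
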